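# How quickly a random affine Weyl group element finds its shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam proved that the reduced random walk in an affine Weyl group almost surely has a limiting direction. We find the best rate of convergence that holds uniformly over all irreducible groups. In rank $n$, the root mean square distance between the direction after $N$ steps and its limit is $O(\min\{(n/N)^{1/3},\,n^{3/4}N^{-1/2}\})$. In type $\tilde A_n$ with $n$ large, this is the exact order for every $N\ge n$. We also show that, in all types, the limiting direction is within $O(n^{-1/2})$ of a Weyl group image of the direction of $\rho$.

## 1. Introduction

Let $W$ be an irreducible finite Weyl group of rank $n$, whose affine Weyl group $\hat W$ acts on the Euclidean space $V$. The letters $c,C$ denote positive constants that do not depend on $W$. For a random vector $Y$ we write $\|Y\|=(\mathbb E|Y|^2)^{1/2}$.

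### 1.1. The direction of a reduced random walk

The *reduced random walk* $X_0,X_1,\dots$ starts at the fundamental alcove $A^\circ$. Each step crosses a wall of the current alcove, chosen uniformly among the walls whose hyperplane has not yet been crossed. Let $v_N$ be the unit vector pointing from the centroid of $X_0$ to the centroid of $X_N$. Lam [La, Theorem 1] proved that there is a dominant unit vector $\psi$ such that, almost surely, $v_\infty=\lim v_N$ exists and lies in $W\psi$.

That theorem does not say how long one has to wait. Put
$$\varepsilon(n,N)=\min\Bigl\{1,\ \Bigl(\frac nN\Bigr)^{1/3},\ \frac{n^{3/4}}{N^{1/2}}\Bigr\}.$$
The last two terms agree at $N=n^{5/2}$.

**Theorem 1.** *For every $W$ and every $N\ge1$, we have $\|v_N-v_\infty\|\le C\,\varepsilon(n,N)$.*

**Theorem 2.** *Let $n$ be sufficiently large. Then $\|v_N-v_\infty\|\ge c\,\varepsilon(n,N)$ for all $N\ge1$ in type $A_n$, and for $1\le N\le cn^2$ in types $B_n,C_n,D_n$.*

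In particular, along any sequence of groups of growing rank, $v_N-v_\infty\to0$ in probability if and only if $N/n\to\infty$. We expect the lower bound to hold for all $N$ in types $B,C,D$ as well, but we have not proved this.

### 1.2. The limiting direction in large rank

Let $\rho$ be half the sum of the positive roots. Ayyer and Linusson [AL] proved Lam's conjecture that $\psi$ is parallel to $\rho$ in type $A$. Aas, Ayyer, Linusson and Potka [AALP] computed $\psi$ in type $C$, and its analogue for reweighted walks in types $B$ and $D$. Defant [De] and Bufetov and Pahuja [BP] extended the law of large numbers to billiard walks and to Hecke algebra walks. These limit theorems concern a fixed group and give no rate.

We know no closed formula for $\psi$ for the unweighted walk in types $B$ and $D$. Our proof does not need one, and it gives the following.

**Theorem 3.** *For every $W$, we have $\bigl|\psi-\rho/|\rho|\bigr|\le Cn^{-1/2}$.*

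### 1.3. The exponents of TASEP

In type $A$, the coordinates of the walk are second class particles in a periodic TASEP, run for a time $t$ of order $N/n$. In equilibrium on $\mathbb Z$, such a particle has fluctuations of order $t^{2/3}$ [BS]. On a ring of $n$ sites its diffusion constant has order $n^{1/2}$ [DE]. The crossover at $t=n^{3/2}$ is studied for height functions in [BL, DGK, ACS]. Theorem 1 shows that these exponents govern the whole walk at all times, including in the types with reflecting boundaries.

Sections 2 and 3 reduce the problem to estimating the mean square distance travelled up to time $n^{3/2}$. Section 4 makes this estimate by comparing every classical group with a smaller group of type $C$. Section 5 returns to discrete time, and Section 6 proves the lower bounds.

## 2. Foldings and the velocity of the walk

### 2.1. Affine Weyl groups

We use [BB] as a general reference. We regard affine roots as affine functions on $V$, the positive roots being those positive on $A^\circ$. A bar denotes a linear part. The simple reflection $s_i$, for $0\le i\le n$, permutes the positive roots other than the simple root $\alpha_i$. We write $z^+$ for the dominant vector in $Wz$. The map $z\mapsto z^+$ is 1-Lipschitz.

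The Demazure product $\star$ is the associative product on $\hat W$ for which $g\star s_i$ is the longer of $g$ and $gs_i$. It is monotone in Bruhat order, and it satisfies $gg'\le g\star g'$ and $\ell(g\star g')\le\ell(g)+\ell(g')$.

The *folding* $\pi_i$ sends $z$ to $s_iz$ if $\alpha_i(z)>0$, and fixes $z$ otherwise. It is 1-Lipschitz. Define $\bar\pi_i$ in the same way from $\bar s_i$ and $\bar\alpha_i$. Fix $p\in A^\circ$, so that $\pi_i(gp)=(s_i\star g)p$. In the classical types, $p$ and the scale of the metric are specified in Section 3.1. Any finite list of groups can be absorbed into the constants.

### 2.2. The walk in continuous time

Give the generators independent Poisson clocks of rate one. If $i_1,\dots,i_r$ ring in this order during $[0,t]$, put
$$g_t=s_{i_1}\star\dots\star s_{i_r},\qquad y_t=g_tp=\pi_{i_1}\cdots\pi_{i_r}p,\qquad x_t=g_t^{-1}p=\pi_{i_r}\cdots\pi_{i_1}p .$$
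Then $X_N=g_{T_N}A^\circ$, where $T_N$ is the first time that $\ell(g_t)=N$.

The distance $|y_t-p|$ is subadditive, so Kingman's theorem gives $|y_t-p|/t\to\kappa$ for a constant $\kappa$. We have $\kappa>0$, since the length increases at rate at least one. By Lam's theorem, $(y_t-p)/t\to\Psi:=\kappa v_\infty$ almost surely and in $L^2$. Put
$$\phi=\kappa\psi,\qquad D(t)=\|y_t-p-t\Psi\|.$$

### 2.3. Coupling with the chain on $W$

Let $u_t\in W$ move to $\bar s_iu_t$ when clock $i$ rings, provided that $\bar\alpha_i$ is positive on $\lambda_t:=u_t\rho$. After right multiplication by the longest element this is Lam's chain, so it is irreducible [La, Proposition 1]. We start it from its stationary law, independently of the clocks.

We have $\Psi=\bar\pi_{i_1}\cdots\bar\pi_{i_r}\Psi'$, where $\Psi'$ is the copy of $\Psi$ built from the clocks after time $t$. Reversing the word $i_1\cdots i_r$ preserves its law. Hence $\Psi$ has the stationary law of $u_t\phi$, and
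$$(y_t,\Psi)\overset{d}{=}(x_t,u_t\phi).\tag{1}$$
This reversal is used in [La, Section 4], and for TASEP on $\mathbb Z$ in [AAV].

Let $\tilde x_t$ start at $p$ and be reflected by $s_i$ exactly when clock $i$ moves $u_t$. Put
$$\xi_t=u_t^{-1}(\tilde x_t-p),\qquad \mu_t=(x_t-p)^+ .$$
The move $u\to\bar s_iu$ adds $u^{-1}(p-s_ip)$ to $\xi$. So $\xi_t$ is an additive functional of a stationary chain, whereas $\mu_t$ depends only on the clocks.

**Lemma 1.** *If $\beta$ is a positive affine root and $\bar\beta(\lambda_t)>0$, then $\beta(x_t)>0$ and $\beta(\tilde x_t)>0$.*

*Proof.* We induct on the rings. By the statement for $\beta=\alpha_i$, a ring of clock $i$ that has any effect is of one of two kinds:

(a) $u$, $x$ and $\tilde x$ are all reflected;

(b) only $x$ is reflected, and beforehand $\bar\alpha_i(\lambda)<0<\alpha_i(x)$.

In case (a), the positive roots other than $\alpha_i$ are permuted, and the statement for $\alpha_i$ becomes vacuous.

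In case (b), let $\bar\beta(\lambda)>0$. Then $\beta\ne\alpha_i$, so $\beta\circ s_i=\beta-a\alpha_i$ is a positive root. If $a\ge0$, its linear part is positive on $\lambda$, so it is positive at $x$ by induction. If $a<0$, then $\beta(x)-a\alpha_i(x)>0$ directly. ∎

**Lemma 2.** *There is $K\le Cn^{3/2}$ such that always $|x_t-\tilde x_t|\le K$ and $|\xi_t-\mu_t|\le K$.*

Bounded cancellation in Demazure products is known; see [Sc] for an exact description. What matters here is the dependence on $n$.

*Proof for a fixed group.* Call a parallel class of hyperplanes *crossed* if one of its members separates $x$ from $p$. When $x$ is reflected, $s_i$ carries separating hyperplanes to separating hyperplanes, and $\{\alpha_i=0\}$ is added to them.

Before a ring of kind (b), the class of $\alpha_i$ is not crossed. Indeed, the positive roots with linear part $\bar\alpha_i$ are at least $\alpha_i$, and those with linear part $-\bar\alpha_i$ are positive at $x$ by Lemma 1. So there are at most as many such rings as parallel classes, and each moves $x$ a bounded distance. This bounds $|x-\tilde x|$.

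By Lemma 1, each positive root of $W$ is bounded below on $\xi_t$. So $\xi_t$ is within bounded distance of a dominant vector $\xi'$. Finally,
$$|\xi_t-\mu_t|\le2|\xi_t-\xi'|+|x_t-\tilde x_t|.$$
The uniform bound in the classical types is proved in Section 3.2. ∎

For an orthogonal projection $\Pi$ of $V$, put $F_\Pi(t)=\|\Pi(\xi_t-t\phi)\|$. By (1) and Lemma 2, we have $|D(t)-F_{\mathrm{id}}(t)|\le K$.

**Proposition 1.** *We have $\mathbb E\xi_t=t\phi$. Moreover:*

(i) $D(t)^2\le\|y_t-p\|^2-\kappa^2t^2$;

(ii) $F_\Pi(jt)\le\sqrt j\,(F_\Pi(t)+K)$ *for every positive integer $j$.*

Part (i) is a quantitative form of an argument for nonexpansive maps in [KN, KM].

*Proof.* The mean of $\xi_t$ is linear in $t$, and $\mathbb E\mu_t/t\to\phi$ by (1). Lemma 2 gives $\mathbb E\xi_t=t\phi$.

The quantity $\langle x_t-\tilde x_t,u_t\phi\rangle$ is unchanged by rings of kind (a), and does not decrease at rings of kind (b). It is therefore nonnegative, so
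$$\mathbb E\langle x_t-p,u_t\phi\rangle\ge\mathbb E\langle\xi_t,\phi\rangle=\kappa^2t .$$
Expanding $D(t)^2$ and using (1) gives (i).

The increment $\xi_{t+s}-\xi_t$ has the law of $\xi_s$. By Lemma 2 it is within $K$ of a function of the clocks after time $t$, and these are independent of $\xi_t$. Hence
$$F_\Pi(t+s)^2\le F_\Pi(t)^2+2KF_\Pi(t)+F_\Pi(s)^2,$$
and (ii) follows by induction. ∎

## 3. The classical types as particle systems

### 3.1. Sorting

Call the half-integers *sites* and the integers *columns*. In type $A_n$, let $P=n+1$ and let $\Gamma$ be the group of translations by multiples of $P$. In types $B_n,C_n,D_n$, let $P=2n$ and let $\Gamma$ be generated by the reflections of $\mathbb R$ in $0$ and $n$.

A point of $V$ is a $\Gamma$-equivariant map $i\mapsto z_i$ from sites to $\mathbb R$. In type $A$ we also require $z_i-i$ to sum to zero over a period. Vectors are then $P$-periodic sequences, which are odd outside type $A$. The squared norm is the sum of squares over one site from each orbit. We take $p_i=i$.

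Let $\sigma_b$ exchange the two entries next to each column in $\Gamma b$. In types $A$ and $C$ the simple reflections are $\sigma_0,\dots,\sigma_n$. In type $B$ we replace $\sigma_n$ by $\sigma_n\sigma_{n-1}\sigma_n$. In type $D$ we also replace $\sigma_0$ by $\sigma_0\sigma_1\sigma_0$. We call a column at which a replacement was made a *fork*.

The centroid $o$ of $A^\circ$ satisfies $|o-p|\le\sqrt n$. Indeed, $o=p$ in type $A$, and $o$ has coordinates $kn/(n+1)$, $1\le k\le n$, in type $C$. Each fork doubles the type $C$ alcove across one wall.

If $i<j$ lie in different orbits, then $z_j-z_i$ is a positive root. A *gate* of a generator is a pair of sites $i<j$ that it exchanges. The folding puts the entries at each of its gates in decreasing order.

We think of $(y_t)_i$ as the position of the particle started at $i$. Then $(x_t)_i$ is the starting site of the particle now at $i$. Each particle jumps at a bounded rate, by at most two sites. In types $A$ and $C$ it takes unit steps, at rate at most one in each direction.

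### 3.2. Proof of Lemma 2

Let $e_i$ denote the $i$th coordinate of a vector. Let $\alpha$ be a root $e_i\pm e_j$, or let $\alpha=e_i$ in type $B$ or $C$. Consecutive hyperplanes in its direction are level sets of $\alpha$ at most $P$ apart. So Lemma 1 gives
$$\alpha(\lambda)>0\ \Longrightarrow\ \alpha(x-p)>-P\ \text{ and }\ \alpha(\tilde x-p)>-P.\tag{2}$$
Thus $\xi$ satisfies all the inequalities of dominance up to an error $P$. Take running maxima of its coordinates, starting from $0$ in types $B,C$, and recentre in type $A$. In type $D$, keep the first coordinate and start the maxima from its absolute value. This gives a dominant $\xi'$ with $|\xi-\xi'|\le P\sqrt{n+1}$.

It remains to bound $|x-\tilde x|$. We claim that at all times
$$\tilde x_q<x_j+3P\qquad\text{whenever }q<j,\quad \lambda_q\le\lambda_j,\quad q\not\equiv-j.\tag{3}$$
Congruences are modulo $P$, and in type $A$ every statement $q\equiv-j$ is to be read as false.

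The claim holds initially. A ring of kind (a) permutes the entries of $x,\tilde x,\lambda$ in the same way. It preserves the order of every pair with $q\not\equiv-j$ except its own gates, for which (3) becomes vacuous.

A ring of kind (b) lowers $x$ only at the right end $j$ of a gate $(i,j)$ with $\lambda_i>\lambda_j$. The new entry there is the old $x_i$. Let $q$ be as in (3); then $q\neq i$.

- If $q\not\equiv-i$, then $q<i$, since a site inside a gate is a mirror image of one of its ends. So (3) for the pair $(q,i)$ applies.
- If $q\equiv-i$, then $-\lambda_i\le\lambda_j<\lambda_i$. Apply (2) to $e_i$ in types $B,C$, and to both $e_i\pm e_j$ in type $D$. This gives $x_i,\tilde x_i>i-P$. Since $q\le i+1$, we get $\tilde x_q=q-(\tilde x_i-i)<x_i+2P+1$.

This proves (3). Taking $q=j-P$ gives $\tilde x_j-x_j<4P$. Exchanging left and right gives $x_j-\tilde x_j<4P$. ∎

### 3.3. Stationary TASEP in types $A$ and $C$

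Fix $1\le k\le n$. Call a site *occupied* if $\lambda_t$ takes one of its $k$ smallest values there. The occupied sites evolve as a TASEP. Its height function $h_t$ is defined on columns, with increment $-1$ across occupied sites and $+1$ across the others. A ring at column $b$ acts by
$$h(b)\longmapsto\min\{h(b-1),h(b+1)\}+1.\tag{4}$$
The mean slope is $\theta_k=1-2k/P$, and we put
$$\operatorname{osc}h=\max_{a,b}|h(b)-h(a)-\theta_k(b-a)|.$$
Define the current $J_k$ by $\mathbb E[h_t(b)-h_0(b)]=2tJ_k$, and set $J_0=J_P=0$. The $k$th smallest entry of $\lambda_t$ has mean velocity $\phi_k:=P(J_k-J_{k-1})$. Since $\mathbb E\xi_t=t\phi$, the vector $-u_t\phi$ takes the value $\phi_k$ at the position of this entry.

In type $A$ the occupied set is uniform, so
$$J_k=\frac{k(P-k)}{P(P-1)},\qquad \phi_k=\frac{P+1-2k}{P-1}\qquad(1\le k\le P).$$

We also need the matrix product solution of the two-species TASEP. Let words in the letters $R,0,L$ evolve by $RL\to LR$, $R0\to0R$ and $0L\to L0$, each at rate one. There is a positive function $w$ on zero-free words, with $w(\emptyset)=1$ and $w(LY)=w(Y)$, with the following properties. Weight any word by the product of $w$ over its maximal zero-free segments.

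- On a ring of $M$ sites with $a$ letters $R$ and $b$ letters $L$, where $a+b<M$, the stationary law is proportional to the weight. The total weight is $\binom Ma\binom Mb$ [DJLS].
- On a segment, add the moves $L\to R$ at the first site and $R\to L$ at the last, at rate one. The stationary law is again proportional to the weight [DEHP; Ar; ALS, Section 2].

Cutting the ring at a zero shows that the linear words of length $M-1$ with these letter counts have total weight
$$\Omega(M;a,b)=\frac{M-a-b}{M}\binom Ma\binom Mb.\tag{5}$$

In type $C$, write $R$ at a site $i\in(0,n)$ if $i$ is occupied, $L$ if $-i$ is occupied, and $0$ otherwise. This gives the process on a segment, with total weight $\frac{n+1-k}{n+1}\binom{2n+2}k$. The current is the probability that the first letter is $L$. Hence, as in [AALP],
$$J_k=\frac{k(2n+2-k)}{2n(2n+1)}=\frac{1-\theta_k^2}4+O(1/n),\qquad \phi_k=\frac{2n+3-2k}{2n+1}.\tag{6}$$
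In both types we find $n/3\le\kappa^2\le n/3+2$.

Moreover, $\mathbb E\operatorname{osc}h_0\le C\sqrt n$ in type $C$. To see this, sample the word by choosing $a+b=k$ with the hypergeometric weights $\binom{n+1}a\binom{n+1}b$, and then cutting a stationary ring at a uniform zero. We have $\mathbb E|a-k/2|\le C\sqrt n$. On the ring, the $R$'s form a uniform subset, and so do the $L$'s. The largest discrepancy of a uniform subset over all arcs has mean $O(\sqrt n)$.

## 4. The distance travelled

Throughout this section $W$ is classical. Let $S(t)$ be the mean square displacement at time $t$, averaged over the particles in a period. Thus $\|y_t-p\|^2$ equals $(n+1)S(t)$ in type $A$, and $nS(t)$ otherwise.

**Proposition 2.** *For large $n$ we have $\kappa^2\ge n/3$, and $S(t)\le t^2/3+Ct^{4/3}$ for $1\le t\le n^{3/2}$.*

We deduce this in Section 4.3 from Lemmas 3–5.

### 4.1. A first passage percolation

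For a permutation $x$ of the sites and columns $a,b$, put
$$d_x(a,b)=\#\{i<b:x_i>a\}+\#\{i>b:x_i<a\},$$
and write $d_t=d_{x_t}$. This function has increments $\pm1$ in each variable and is at least $|a-b|$. Counting the contribution of each particle gives
$$\frac1P\sum_{a=1}^Pd_x(a,a+b)=\frac1P\sum_{0<i<P}|i-x_i-b|.\tag{7}$$
Subtracting $|b|$ and summing over $b$, we obtain
$$S(t)=\frac1P\sum_{a=1}^P\sum_{b\in\mathbb Z}\bigl(\mathbb Ed_t(a,b)-|a-b|\bigr).\tag{8}$$

When the clock of $\sigma_b$ rings, put a *mark* at that time on every column of $\Gamma b$. A *path* is a step function $[0,t]\to\mathbb Z$ whose graph has no mark in its closure. Its *cost* is its total variation.

In types $A$ and $C$, the function $d_t(a,\cdot)$ evolves by (4). By induction on the rings, $d_t(a,b)$ is the least cost of a path from $a$ to $b$, and
$$h_t(b)=\min_a\bigl(h_0(a)+d_t(a,b)\bigr).\tag{9}$$
This is a form of the variational coupling of [Se]. For other sets of marks, we define $d_t$ as the least cost.

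In types $B$ and $D$, the value $d_s(a,b)$ at a column $b$ at distance at least 2 from $n\mathbb Z$ changes only at marks. So $d_t$ is at most the cost of any path taking only such values.

Given an equivalence relation on the columns, mark each class by its own independent Poisson process of rate one. The next lemma is a standard comparison in percolation; see [Mc].

**Lemma 3.** *Fix finitely many triples $(a_l,b_l,r_l)$. Refining the relation does not decrease the probability that $d_t(a_l,b_l)\le r_l$ for some $l$.*

*Proof.* Only finitely many columns matter. Cut $[0,t]$ into $2^j$ equal intervals and allow only paths that are constant inside each. As $j\to\infty$, the resulting events increase almost surely to the given event.

Now refine the marks for one interval and one class at a time, conditioning on all other marks. A path uses only one column during the interval. So either the event is already decided, or it says that some column in a certain nonempty subset of the class is unmarked during the interval. This has probability $e^{-t/2^j}$ before the refinement, and at least that afterwards. ∎

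Put $Q(b)=(t+b^2/t)/2$.

**Lemma 4.** *In type $C$, let $t\ge1$ and $|\theta|\le1$. Then*
$$Z=\max_{|b|\le t}\Bigl(Q(b)-d_t(-b,0)-\frac{(b-t\theta)^2}{4t}\Bigr)_+$$
*has mean at most $Ct^{1/3}$.*

*Proof.* We show that for each interval $I\subset[-t,t]$ of length at most $t^{2/3}$ and each $r\ge0$,
$$\operatorname{Prob}\Bigl(\max_{b\in I}\bigl(Q(b)-d_t(-b,0)\bigr)>(2+r)t^{1/3}\Bigr)\le e^{-2r}.\tag{10}$$
The lemma then follows by summing over consecutive intervals on both sides of $t\theta$.

By Lemma 3 we may take all columns independent. We may also assume that $I$ contains an integer $b$ with $|b|<t-t^{2/3}$, since otherwise $Q(b)-|b|\le t^{1/3}/2$ at every integer of $I$.

We use the exponential identity of Rains and of Emrah, Janjigian and Seppäläinen [Ra, EJS]; see [LS] for exclusion processes. Here is a direct derivation. Put
$$\delta=t^{-1/3},\qquad \tanh w_\pm=b/t\pm\delta,\qquad \nu_\pm=\tfrac12(1-\tanh w_\pm),\qquad \gamma=w_+-w_-\ge2\delta .$$
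Run TASEP on the sites of $(-M,M)$, with entry rate $\nu_-$ and exit rate $1-\nu_+$. Start with $h_0(0)=0$ and independent occupations, of density $\nu_-$ to the left of $0$ and $\nu_+$ to the right. If $E$ is the number of exits up to time $t$, then
$$e^{-\gamma h_t(b)}=e^{-\gamma h_0(M)}\cdot e^{-2\gamma E}\cdot e^{\gamma(h_t(M)-h_t(b))}.$$

The first factor tilts the initial law to the product measure of density $\nu_-$, with total mass $(\cosh w_-/\cosh w_+)^M$.

The second factor gives each exit the weight $e^{-2\gamma}=\nu_+(1-\nu_-)/(\nu_-(1-\nu_+))$. Under the weighted generator, this product measure is an eigenmeasure with eigenvalue $\nu_+-\nu_-$. Indeed, let $\eta,\eta'$ be the first and last occupation variables. The bulk, the entry and the exit contribute $\eta'-\eta$, $\eta-\nu_-$ and $\nu_+-\eta'$ to the relative rate of change of the mass of a configuration.

The third factor therefore contributes $(\cosh w_+/\cosh w_-)^{M-b}$. Altogether,
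$$\mathbb Ee^{-\gamma h_t(b)}=\exp\Bigl(-\int_{w_-}^{w_+}\bigl[b\tanh w+\tfrac t2(1-\tanh^2w)\bigr]dw\Bigr)\le e^{-\gamma(Q(b)-t\delta^2/2)}.$$

Now $h_t(b)$ is at most $h_0(a)$ plus the cost of any path from $a$ to $b$ inside $(-M,M)$. Also $\mathbb Eh_0(a)=ab/t+\delta|a|$. Apply Jensen's inequality given the marks, and let $M\to\infty$. Since $Q(b-a)=Q(b)-ab/t+a^2/2t$, we get
$$\mathbb E\exp\Bigl(\gamma\max_{|a|\le t^{2/3}}\bigl(Q(b-a)-d_t(a,b)-2t^{1/3}\bigr)\Bigr)\le1 .$$
Translation invariance and Markov's inequality give (10). ∎

### 4.2. Type $C$ at the crossover time

**Lemma 5.** *Fix $C_0$. In type $C_n$, if $1\le t\le C_0n^{3/2}$, then $S(t)\le t^2/3+Cn^2$.*

*Proof.* We first show that $D(t)\le Cn^{3/2}$. Let $B_k$ minimize
$$\Phi(b)=d_t(-b,0)-\theta_kb$$
over $b\in\mathbb Z$. Let $\hat B_k$ be the point of $[-t,t]$ nearest to $B_k$, and put $\hat B_0=t$. With $Z$ as in Lemma 4 for $\theta=\theta_k$, we have
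$$\frac t2(1-\theta_k^2)+\frac{(\hat B_k-t\theta_k)^2}{4t}-Z\ \le\ \Phi(B_k)\ \le\ h_t(0)-h_0(0)+\operatorname{osc}h_0 .$$
The right inequality follows from (9). The left follows from the definition of $Z$ if $|B_k|\le t$, and from $d_t(-b,0)\ge|b|$ otherwise. Taking means and using (6), we find $\|\hat B_k-t\theta_k\|^2\le Ct\sqrt n\le Cn^2$.

Let $\mu^1\ge\dots\ge\mu^n\ge0$ be the coordinates of $\mu_t$, so that the displacements in one period are the numbers $\pm\mu^j$. From the definition of $d_t$,
$$\Phi(b+P)-\Phi(b)=2k-2\,\#\{\text{particles starting in }(-b-P,-b)\text{ and ending to the right of }0\}.$$
At $b=B_k$ this is nonnegative, so at most $k$ particles per period have displacement at least $B_k+P$. At $b=B_k-P$ it is nonpositive, so at least $k$ have displacement greater than $B_k-P$. Hence
$$\hat B_k-P\le\min\{\mu^k,t\}\le\hat B_{k-1}+P.$$
Each displacement is dominated by a Poisson variable of mean $t$, so $\mathbb E\sum_k(\mu^k-t)_+^2\le Pt$. Since $\phi_k=\theta_k+O(1/n)$, we obtain $\|\mu_t-t\phi\|\le Cn^{3/2}$. Lemma 2 now gives $D(t)\le Cn^{3/2}$.

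Next we bound $\mathbb E\langle y_t-p,\Psi\rangle$. Tag the particles whose starting site $i$ has $\Psi_i\ge\phi_k$, and let $G_k$ be their total displacement per period. Let $f_s$ be the height function of the tagged set, which changes by $\pm2$ when a tagged particle crosses a column. Since $\Psi$ is odd, the initial tagged set is the mirror image of a stationary occupied set. Thus $\mathbb E\operatorname{osc}f_0\le C\sqrt n$.

The function $f_s$ changes only at marks, and its new value is at most that given by (4). So $\max(f_s-h_s)$ does not increase, and
$$2G_k=\sum_{b=1}^P\bigl(f_t(b)-f_0(b)\bigr)\le\sum_{b=1}^P\bigl(h_t(b)-h_0(b)\bigr)+P(\operatorname{osc}f_0+\operatorname{osc}h_0).$$
Therefore $\mathbb EG_k\le t(\phi_1+\dots+\phi_k)+Cn^{3/2}$. With the convention $\phi_{n+1}=0$, and using $\phi_1=1$, we get
$$\mathbb E\langle y_t-p,\Psi\rangle=\sum_{k=1}^n(\phi_k-\phi_{k+1})\,\mathbb EG_k\le\kappa^2t+Cn^{3/2}.$$
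Finally,
$$nS(t)=D(t)^2+2t\,\mathbb E\langle y_t-p,\Psi\rangle-\kappa^2t^2\le\kappa^2t^2+Cn^3,$$
and $\kappa^2\le n/3+2$. ∎

### 4.3. Proof of Proposition 2 and Theorem 3

*The bound on $S(t)$.* For bounded $t$ it follows from the bounded jump rates, so let $t$ be large. Put
$$n_*=\lfloor P/2\rfloor-4,\qquad q=\lceil n_*t^{-2/3}\rceil,\qquad m=\lfloor n_*/q\rfloor,\qquad n'=qm,\qquad \beta=P/2n'.$$
Then $ct^{2/3}\le m\le t^{2/3}$ and $1\le\beta\le1+C/m$. Let $U$ be uniform on $[0,1)$, independent of the clocks. We define new marks by giving column $b$ the old marks of column $\iota(b)$, as follows.

- In type $A$, let $\iota(b)=\lfloor\beta b+U\rfloor$ for all $b$.
- In the other types, let $\iota(b)=2+\lfloor(n-4)b/n'+U\rfloor$ for $0\le b\le n'$. Extend the new marks by reflection in the mirrors $n'\mathbb Z$.

Since $\iota$ is injective, the new marks are of type $A_{2n'-1}$ or $C_{n'}$, and they are independent of $U$. In both cases their equivalence relation refines that of type $C_m$.

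Take a cheapest path for the new marks, chosen independently of $U$. In type $A$, map it by $\iota$.

In the other types, cut the path at its first passages to the successive mirrors separating its ends. Fold each piece into a single strip between mirrors. This does not increase the cost, and the path now visits the strips in order. Map the strip $[jn',(j+1)n']$ into $[jn,(j+1)n]$ by the corresponding reflected copy of $\iota$. The image takes values at distance at least 2 from $n\mathbb Z$, and each change of strip costs an extra 4.

In either case the image avoids the old marks. Averaging over $U$ multiplies the remaining cost by at most $\beta$, and the image of $b$ is within $C$ of $\beta b$. Write $d^{(m)}$ and $S^{(m)}$ for the quantities in type $C_m$, and round real arguments down. By Lemma 3,
$$\mathbb Ed_t(a,b)\le\beta\,\mathbb Ed^{(m)}_t(a/\beta,b/\beta)+C(1+|a-b|/n)\qquad(a,b\in\mathbb R).$$

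By (7) and the bounded jump rates, the terms of (8) with $|a-b|>C't$ contribute at most $Ct$, for a suitable constant $C'$. Write the remaining sum as an integral and change variables. Lemma 5 gives
$$S(t)\le\beta^2S^{(m)}(t)+Ct(1+t/n)\le t^2/3+Ct^{4/3}.$$

*The bound on $\kappa$.* Only types $B$ and $D$ remain. Order permutations by pointwise comparison of $d_x$. Let $\hat\sigma_b$ put the pairs exchanged by $\sigma_b$ in decreasing order. It acts on $d_x(a,\cdot)$ by (4), so it is monotone and $\hat\sigma_bx\ge x$. Let $\hat x_t$ be obtained from $x_t$ by applying $\hat\sigma_b$ at each fork $b$.

At the fork $0$, the two adjacent generators act on $x$ by $\hat\sigma_1$ and $\sigma_0\hat\sigma_1\sigma_0$. One of them sends $\hat x$ to $\hat\sigma_0\hat\sigma_1\hat x\ge\hat\sigma_1\hat x$; call it *active*. The other sends $\hat x$ to $\hat\sigma_0\hat\sigma_1\sigma_0\hat x\ge\hat x$. Which one is active is determined by the current state. The same holds at the fork $n$.

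Drive a process $x^C_t$ of type $C_n$ with fresh clocks at the forks, the active clocks at the columns next to forks, and the original clocks elsewhere. The switching is predictable, so these are independent Poisson clocks of rate one. By induction on the rings, $x^C_t\le\hat x_t$.

Let $\phi_1\ge\dots\ge\phi_n$ be the absolute values of the coordinates of $\phi$, and let $\phi^C_k$ be given by (6). Dividing (7) by $t$ and letting $t\to\infty$, we get
$$\sum_k(\phi^C_k-b)_+\le\sum_k(\phi_k-b)_+\qquad\text{for all }b\ge0.$$
So the partial sums of $(\phi_k)$ dominate those of $(\phi_k^C)$. Summation by parts gives $\sum_k(\phi_k-\phi_k^C)\phi_k^C\ge0$. Hence
$$\kappa^2\ge\sum_k(\phi_k^C)^2+\sum_k(\phi_k-\phi_k^C)^2\ge\frac n3+\sum_k(\phi_k-\phi_k^C)^2.\tag{11}$$
This proves Proposition 2. ∎

*Proof of Theorem 3.* We may assume that $n$ is large. Types $A$ and $C$ follow from Section 3.3. In types $B$ and $D$, Propositions 1(i) and 2 at $t=n^{3/2}$ give $\kappa^2\le n/3+C$. By (6) and (11), $\sum_k(\phi_k-(1-k/n))^2\le C$. The coordinates of $\rho$ are $n-k+O(1)$. The sign of the smallest coordinate of $\phi$ in type $D$ changes $\phi$ by $O(1)$. So $|\phi-\rho/n|\le C$, while $|\phi|\ge\sqrt{n/3}$. ∎

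## 5. Proof of Theorem 1

### 5.1. Continuous time

For every $W$ and every $t\ge1$,
$$D(t)\le C\sqrt n\,\min\{t^{2/3},\,n^{1/4}t^{1/2}\}.\tag{12}$$
For $t\le n^{3/2}$, this follows from Propositions 1(i) and 2 when $n$ is large, and it is trivial when $n$ is bounded. For larger $t$, let $j=\lceil t/n^{3/2}\rceil$. Proposition 1(ii) gives
$$D(t)\le K+\sqrt j\,(D(t/j)+2K)\le Cn^{3/2}\sqrt j.$$

### 5.2. The number of steps

**Lemma 6.** *The function $\Lambda(t)=\mathbb E\ell(g_t)$ satisfies $cn\le\Lambda'(t)\le n+1$. For $r>0$,*
$$\operatorname{Prob}\bigl(|\ell(g_t)-\Lambda(t)|\ge nr\bigr)\le2e^{-cr^2/(t+r)}.$$

*Proof.* The upper bound on $\Lambda'$ is clear. Let $I=\{i:\bar\alpha_i(\lambda_0)>0\}$. By Lemma 1 and stationarity, $\Lambda'(t)\ge\mathbb E|I|$. We have $\sum_i\langle p-s_ip,z\rangle^2\le C|z|^2$ for all vectors $z$. So the identity $\mathbb E\xi_t=t\phi$ and the Cauchy–Schwarz inequality give
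$$\kappa^2=\mathbb E\sum_{i\in I}\langle p-s_ip,u_0\phi\rangle\le C\kappa\,(\mathbb E|I|)^{1/2}.$$
Thus $\Lambda'(t)\ge c\kappa^2\ge cn$.

We claim that $0\le\ell(g\star s_i\star g')-\ell(g\star g')\le Cn$ for all $g,g'$. We may assume that $s_ig'>g'$. Let $s$ be the reflection in the nearest hyperplane parallel to $\{\alpha_i=0\}$ on the other side of $A^\circ$. That hyperplane does not separate $s_ig'A^\circ$ from $A^\circ$. Hence $s_ig'<ss_ig'=g'\tau$, where $\tau$ is translation by a coroot. So $g\star s_i\star g'\le g\star g'\star\tau$. Each root is non-orthogonal to only $O(n)$ roots, so $\ell(\tau)\le Cn$. This proves the claim.

Put $f(s,g)=\mathbb E\ell(g\star g_s)$. The martingale $f(t-s,g_s)$, for $0\le s\le t$, runs from $\Lambda(t)$ to $\ell(g_t)$. By the claim, its $n+1$ possible jumps lie in $[0,Cn]$. By the backward equation, their sum is the time derivative of $f$, which is at most $n+1$. So its predictable quadratic variation is at most $Cn^2t$, and Bernstein's inequality for martingales applies. ∎

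From now on, given $N$, define $t$ by $\Lambda(t)=N$. Then $cN/n\le t\le CN/n$. Lemma 6 at the times $t\pm r$ gives
$$\operatorname{Prob}(|T_N-t|>r)\le4e^{-cr^2/(t+r)}.\tag{13}$$

*Proof of Theorem 1.* We may assume that $N\ge n+1$, so that $t\ge1$. Let $z_N=g_{T_N}o-o$, so that $v_N=z_N/|z_N|$. This vector differs from $y_{T_N}-p$ by at most $C\sqrt n$.

By the bounded jump rates, $\sup_{|s-t|\le r}|y_s-y_t|$ has $L^4$ norm at most $Cr\sqrt n$ for $r\ge1$. Split according to the integer part of $|T_N-t|/\sqrt t$, and use (13) and the Cauchy–Schwarz inequality. This gives
$$\|z_N-(y_t-p)\|\le C\sqrt{nt}.\tag{14}$$
Finally, $|v_N-v_\infty|\le2|z_N-t\Psi|/(\kappa t)$ and $\kappa\ge c\sqrt n$. The theorem follows from (12) and (14). ∎

**Remark.** In [La], directions are measured from the origin, which is a vertex of $A^\circ$. Since $|o|\le Cn^{3/2}$, the same proof gives the bound $C(\varepsilon(n,N)+n^2/N)$ in that convention.

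## 6. Lower bounds

Throughout this section $n$ is large.

### 6.1. Before the crossover

Let $\mathcal F_t$ be generated by the clocks up to time $t$, and put $\Theta(t)=\|\Psi-\mathbb E[\Psi\mid\mathcal F_t]\|$.

**Lemma 7.** *There is $c_0>0$ such that $\Theta(t)\ge c\sqrt n\,t^{-1/3}$ for $8\le t\le c_0n^{3/2}$ in type $A$, and for $8\le t\le c_0n$ in types $B,C,D$.*

*Proof.* First take type $A$. Run two chains $u_t,u'_t$ with the same clocks and independent stationary starting points. By the reversal in Section 2.3, $2\Theta(t)^2=\|u_t\phi-u_t'\phi\|^2$.

For the TASEP with $k$ particles, the *slack* $h_0(a)+d_t(a,a+b)-h_t(a+b)$ is nonnegative by (9). Its mean is
$$\epsilon_k(b)=\mathbb Ed_t(0,b)-\theta_kb-2tJ_k.$$
Put $e(b)=\mathbb Ed_t(0,b)-Q(b)$. Since $4J_k\ge1-\theta_k^2$,
$$0\le\epsilon_k(b)\le e(b)+(b-t\theta_k)^2/2t .$$
Choosing $t\theta_k$ nearest to $b$ shows that $e(b)\ge-1$ for $|b|\le t$. Also $\sum_{|b|\le t}(Q(b)-|b|)=t^2/3+O(t)$. So (8) and Proposition 2 give $\sum_{|b|\le t}|e(b)|\le Ct^{4/3}$.

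For $P/4\le k\le3P/4$, average $\epsilon_k(b)$ over the window $|b-t\theta_k|\le t^{2/3}$. These windows lie in $[-t,t]$, and each $b$ lies in at most $2Pt^{-1/3}$ of them. Hence, for at least $P/8$ of these $k$, some $b$ has $\epsilon_k(b)\le Ct^{1/3}$.

Fix such $k$ and $b$. Let $\Delta_s$ be the difference of the height functions of the two chains. Let $\delta_k$ be the probability that their occupations differ at a given site at time $t$. The quantity $\Delta_t(a+b)-\Delta_0(a)$ is a difference of two slacks. So for $1\le L\le P/2$,
$$2L\delta_k\ge\mathbb E|\Delta_t(b+L)-\Delta_t(b)|\ge\mathbb E|\Delta_0(L)-\Delta_0(0)|-4\epsilon_k(b)\ge c\sqrt L-Ct^{1/3}.$$
The last step holds because the initial occupied sets are independent and uniform. Take $L$ to be a large constant multiple of $t^{2/3}$, which is allowed if $c_0$ is small. Then $\delta_k\ge ct^{-1/3}$. Each coordinate of $u_t\phi-u_t'\phi$ has mean absolute value $\frac2{P-1}\sum_k\delta_k\ge ct^{-1/3}$. This proves the lemma in type $A$.

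In every type, for $M\ge1$, (12) shows that
$$\Bigl|\Theta(t)-\frac{\|y_{Mt}-\mathbb E[y_{Mt}\mid\mathcal F_t]\|}{Mt}\Bigr|\le C\sqrt n\,(Mt)^{-1/3}.\tag{15}$$
So for large $M$, each coordinate of $y_{Mt}$ in type $A$ has mean conditional variance at least $cM^2t^{4/3}$, with $c$ independent of $M$.

Use the same clocks at the columns $2,\dots,n-2$ in all four types, and suppose that $Mt\le n/20$. A particle starting in the middle third of $(0,n)$ then has the same trajectory in all types up to time $Mt$, outside an event of probability $Ce^{-cn}$. Indeed, otherwise the particle, or a disagreement spreading from one end, must advance $n/10$ sites at rate at most one. So the variance bound transfers to these coordinates. Applying (15) again, with $M$ a sufficiently large constant, completes the proof. ∎

### 6.2. At and after the crossover

Let $D^\perp(t)$ be the $L^2$ norm of the component of $y_t-p$ orthogonal to $\Psi$.

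**Lemma 8.** *In type $A$, we have $D^\perp(t)\ge cn^{3/4}t^{1/2}$ for $t\ge c_0n^{3/2}/3$.*

*Proof.* *Large $t/n^{3/2}$.* The coordinates of $-\xi_t$ are the displacements of a second class particle on a ring of $P$ sites with $k-1$ first class particles, for $1\le k\le P$. By Derrida and Evans [DE, (46)], the limiting variance per unit time of this displacement is
$$\frac{2\,(2P-3)!}{(2k-1)!\,(2P-2k+1)!}\binom{P-1}{k-1}^{-2}\bigl[(P-5)(k-1)(P-k)+(P-1)(2P-1)\bigr].$$
By Stirling's formula this is at least $c\sqrt n$ for $P/4\le k\le3P/4$. So the total variance of $\xi_t$ grows at rate at least $cn^{3/2}$.

For fixed $n$, Lemma 2 gives $\ell(g_t)=\langle\xi_t,2\rho\rangle/P+O(1)$. Here $\rho$ is parallel to $\phi$, and $|\rho|\ge cn^{3/2}$. By Lemma 6, the variance of $\xi_t$ along $\phi$ therefore grows at rate at most $Cn$.

Let $\Pi$ be the projection onto $\phi^\perp$. We have shown that $\liminf_{s\to\infty}F_\Pi(s)^2/s\ge cn^{3/2}$. Letting $j\to\infty$ in Proposition 1(ii) gives
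$$D^\perp(t)\ge F_\Pi(t)-K\ge cn^{3/4}t^{1/2}-2K .$$
This proves the lemma when $t/n^{3/2}$ exceeds a large constant.

*Bounded $t/n^{3/2}$.* We first show that particles of neighbouring classes stay close together. Consider the stationary ring of Section 3.3 with $P$ sites, $a\in[P/4,3P/4]$ letters $R$, $b$ letters $L$, and $l\ge2$ zeros. By (5), the gap following a given zero has length $g\le P/2$ with probability
$$\sum_{a'+b'=g-1}\frac{\Omega(g;a',b')\,\Omega(P-g;a-a',b-b')}{\Omega(P;a,b)}=\frac{(l-1)P}{l\,g(P-g)}\operatorname{Prob}(H+H'=g-1).$$
Here $H,H'$ count the points that independent uniform subsets of sizes $a,b$ place in a fixed set of size $g$. No value of $H$ has probability more than $Cg^{-1/2}$. So the displayed probability is at most $Cg^{-3/2}$.

Let $1\le\eta<P$. The gaps of length at most $P/2$ have sum greater than $\eta$ with probability at most $Cl\sum_gg^{-3/2}\min\{1,g/\eta\}$. Hence
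$$\operatorname{Prob}(\text{the zeros lie in no arc of length }\eta)\le Cl/\sqrt\eta.\tag{16}$$

Suppose that the lemma fails. Then, along a sequence with $n\to\infty$, we have $t/P^{3/2}\to\tau\in(0,\infty)$ and $D^\perp(t)=o(n^{3/2})$. Put $r=|y_t-p|/\kappa=|x_t-p|/\kappa$. By (12), $r/t\to1$ and the angle between $y_t-p$ and $\Psi$ tends to zero, in probability. With (1), it follows that both
$$y_t-p-r\Psi\qquad\text{and}\qquad x_t-p-r\,u_t\phi$$
have norm $o(n^{3/2})$ in probability. So all but $o(n)$ of their coordinates are $o(n)$.

Fix a small $\delta>0$, let $m=\lfloor\delta\sqrt P\rfloor$, and choose $k$ uniformly in $[P/3,P/2]$. Consider two particles whose limiting velocities are $\phi_k$ and $\phi_{k+m}$. With probability tending to one, their displacements are $r\phi_k+o(n)$ and $r\phi_{k+m}+o(n)$. These differ by $(2\delta\tau+o(1))P$.

Also with probability tending to one, the values of $-u_t\phi$ at their final sites are within $o(n^{-1/2})$ of $\phi_k$ and $\phi_{k+m}$. So these values lie among $\phi_{k-m},\dots,\phi_{k+2m}$. Apply (16) to $\Psi$ and to $-u_t\phi$, with these $3m+1$ values as the zeros and $\eta=\delta\tau P/2$. With probability at least $1-C\sqrt{\delta/\tau}-o(1)$, the two particles start within $\eta$ of each other on the ring, and also end within $\eta$ of each other.

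On that event, the difference of their displacements is within $\delta\tau P$ of a multiple of $P$. For small $\delta$ this is a contradiction. ∎

### 6.3. Proof of Theorem 2

Let $\Lambda(t)=N$, and put $t'=2t+t_0$ for a large constant $t_0$. The vector $v_N\mathbf 1_{\{T_N\le t'\}}$ is $\mathcal F_{t'}$-measurable. So, whenever $t'$ lies in the range of Lemma 7, (13) and $\kappa\le C\sqrt n$ give
$$\|v_N-v_\infty\|\ge\Theta(t')/\kappa-\operatorname{Prob}(T_N>t')^{1/2}\ge c\,(t')^{-1/3}.$$
This covers $N\le cn^2$ in types $B,C,D$, and $t\le c_0n^{3/2}/3$ in type $A$.

For larger $t$ in type $A$, the component of $z_N$ orthogonal to $v_\infty$ has length at most
$$|z_N|\,|v_N-v_\infty|\le t\sqrt P\,|v_N-v_\infty|+2\bigl(|z_N|-t\sqrt P\bigr)_+ .$$
Each particle's displacement in either direction is dominated by a Poisson variable of mean $t$. Hence $\|(|y_t-p|-t\sqrt P)_+\|\le\sqrt{2Pt}$. Together with (14), this gives
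$$D^\perp(t)\le t\sqrt P\,\|v_N-v_\infty\|+C\sqrt{nt}.$$
Since $n$ is large, Lemma 8 yields $\|v_N-v_\infty\|\ge cn^{1/4}t^{-1/2}\ge c\,\varepsilon(n,N)$. ∎
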